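\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\WO{\overset{\scriptscriptstyle0}{W}{}^{1}_{2}}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Maximum principle]
{A short proof of the maximum principle for SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximum principle, comparison principle,
stochastic partial differential equations}
\subjclass[2020]{60H15, 35R60, 35B50}

\begin{abstract}
Krylov's maximum principle for linear, possibly degenerate,
SPDEs is derived from It\^o's formula for real-valued processes.
The proof works in any open set. Like the original proof,
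it uses a time-integrability condition, which is missing from
the original statement and cannot be dropped.
\end{abstract}

\maketitle

A solution of a parabolic SPDE that is nonpositive initially
and on the lateral boundary, and is not pushed upward by the
free terms, should stay nonpositive. Krylov \cite{Kr07}
proved this in $C^{1}$ domains in great generality.
His equations have random coefficients, may degenerate, and
are driven by continuous local martingales, and the negative
part of the solution is unrestricted near the boundary.
We give a shorter proof of his theorem and of the accompanying
comparison principle, with no condition on the boundary.
Our hypotheses are those used in the proofs in \cite{Kr07}.
The statements printed there need two corrections, explained
in Remarks \ref{rem1} and \ref{rem2}.

The first maximum principles for SPDEs are due to Pardoux
and, for general equations in the whole space, to Krylov and
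Rozovskii (see the introduction of \cite{Kr13} for references).
The proof in \cite{Kr07} rests on a pathwise It\^o formula for
$\|(\phi u_{t})^{+}\|^{2}_{L_{2}}$, where $\phi$ is a cut-off
function. That formula takes three lemmas and relies on
Hilbert space valued stochastic integrals, the stochastic
Fubini theorem, and the $L_{2}$-continuity theorem of \cite{KR}.
The cut-off is then removed by a Hardy-type inequality, which
is where the smoothness of the boundary enters, and by a limit
theorem for local martingales. Later Krylov \cite{Kr13}
gave a short derivation of It\^o's formula by means of
resolvents and deduced a maximum principle in arbitrary open
sets. It concerns equations driven by Wiener processes whose
solutions themselves vanish on the boundary, and so it does
not contain the theorem of \cite{Kr07}. Local solutions of
nondegenerate quasilinear equations are treated in \cite{DMS}
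and, in Lipschitz domains, in \cite{DM}, and equations with
jumps in \cite{DG}. These papers also go through It\^o's
formula for the positive part.

Here no It\^o formula for a norm is proved or used. We apply
the scalar formula to the mollified solution at a fixed point
and at once integrate in $(\omega,t)$ against a finite measure.
The stochastic integral thus disappears before the
mollification is removed, and from then on we only handle
Lebesgue integrals. Averaging in $(\omega,t)$ also produces
a nonrandom function $h$ that vanishes on the boundary and
dominates $u^{+}$ in mean square. Its truncations $(nh)\wedge1$
serve as cut-off functions in any open set.

Several ingredients are borrowed. Mollification, smoothing of
$(y^{+})^{2}$, and the computation \eqref{Q} come from
\cite{Kr07}. Taking expectations in the scalar formula for a
mollified solution is usual in uniqueness proofs of
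Yamada--Watanabe type (see, for instance, \cite{MPS}).
The truncations are the classical approximations of the sign
function, and the property of them that we use is known in the
theory of Dirichlet forms as recurrence of the form
$\int h^{2}|\nabla\phi|^{2}\,dx$ (cf.\ \cite{CFTYZ}).

The theorems are stated in Section \ref{sec1}.
Section \ref{sec2} contains two lemmas, and
Section \ref{sec3} completes the proofs. We do not revisit
the application to H\"older continuity given in \cite{Kr07}.

Throughout, $D\subset\bR^{d}$ is open,
$D_{i}=\partial/\partial x^{i}$, $(\phi,v)=\int_{D}\phi v\,dx$,
and repeated indices $i,j,k$ in the equations are summed.
The norms in $\bR^{d}$ and $\ell_{2}$ are written $|\cdot|$,
and $\WO(D)$ is the closure of $C^{\infty}_{0}(D)$ in the
Sobolev space $W^{1}_{2}(D)$. Besides the product rule we use
two textbook facts: $\nabla v^{+}=I_{v>0}\nabla v$ for
$v\in W^{1}_{2,loc}(D)$, and $v\mapsto v^{+}\wedge1$ maps
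$\WO(D)$ continuously into itself. By truncating and then
mollifying an approximating sequence, it follows that any
$\zeta\in\WO(D)$ with values in $[0,1]$ is the limit, in
$W^{1}_{2}(D)$ and a.e., of $C^{\infty}_{0}(D)$-functions
with values in $[0,1]$.

\section{The maximum principle in an open set}\label{sec1}

We work on a complete probability space $(\Omega,\cF,P)$ with a
filtration of complete $\sigma$-fields $\cF_{t}$. All processes
are jointly measurable and adapted. As is implicit in
\cite{Kr07}, their integrals in time are understood to be
adapted as well, which is automatic for progressively
measurable integrands.

The equation is
\begin{equation}\label{eq}
(\phi,u_{t})=(\phi,u_{0})
+\int_{0}^{t}\big[(\phi,F_{s})-(D_{i}\phi,F^{i}_{s})\big]\,dV_{s}
+\int_{0}^{t}(\phi,G^{k}_{s})\,dm^{k}_{s},
\end{equation}
where $i,j=1,\dots,d$, $k=1,2,\dots$, and
\begin{gather*}
F=b^{i}D_{i}u-cu+f,\qquad F^{i}=a^{ij}D_{j}u+a^{i}u+f^{i},\\
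G^{k}=\sigma^{ik}D_{i}u+\nu^{k}u+g^{k}.
\end{gather*}
For each $\phi\in C^{\infty}_{0}(D)$ it is to hold almost
surely for all $t\geq0$. We regard $\sigma^{i}$, $\nu$, $g$,
and $G$ as $\ell_{2}$-valued functions. The following
assumptions, taken from \cite{Kr07}, are in force everywhere
below.

\begin{assumption}\label{as1}
The process $V_{t}$ is continuous and nondecreasing, the
$m^{k}_{t}$ are continuous local martingales, and all of them
start at zero. Moreover, $\langle m^{k},m^{l}\rangle=0$ for
$k\neq l$, and $d\langle m^{k}\rangle_{t}\leq dV_{t}$.
\end{assumption}

\begin{assumption}\label{as2}
The coefficients $a^{ij},a^{i},b^{i},c,\sigma^{i},\nu$ are
bounded measurable functions of $(\omega,t,x)$. There are
bounded measurable functions $\xi^{i}$ of $(\omega,t,x)$ and
processes $K_{1}(t)>0$, $K_{2}(t)\geq0$, locally integrable
against $dV_{t}$, with the following properties.

(i) For all $z\in\bR^{d}$,
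\begin{equation}\label{par}
(\xi^{i}z^{i})^{2}\leq K_{1}(2a^{ij}-\alpha^{ij})z^{i}z^{j},
\qquad\alpha^{ij}:=(\sigma^{i},\sigma^{j})_{\ell_{2}}.
\end{equation}

(ii) For each $(\omega,t)$ the functions
$\eta^{i}:=a^{i}-b^{i}-(\sigma^{i},\nu)_{\ell_{2}}-\xi^{i}$
have bounded continuous first derivatives in $D$, and
\begin{equation}\label{div}
D_{i}\eta^{i}-2c+|\nu|^{2}\leq K_{2}.
\end{equation}
\end{assumption}

\begin{assumption}\label{as3}
The processes $u,f,f^{i},g$ take values in $L_{2,loc}(D)$.
For each $\omega$, each $T<\infty$, and each bounded open $U$
with $\bar U\subset D$, we have $u_{t}\in W^{1}_{2}(U)$
($dV_{t}$-a.e.) and
$$
\int_{0}^{T}\!\!\int_{U}\Big(u_{t}^{2}+|\nabla u_{t}|^{2}+f_{t}^{2}
+\sum_{i}|f^{i}_{t}|^{2}+|g_{t}|^{2}\Big)\,dx\,dV_{t}<\infty.
$$
\end{assumption}

Let $\tau_{1}\leq\tau_{2}$ be stopping times with
$\tau_{1}<\infty$.

\begin{theorem}\label{thm1}
Suppose that, for each $\omega$,

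{\rm(a)} $u_{\tau_{1}}\leq0$;

{\rm(b)} for $dV_{t}$-almost all $t\in(\tau_{1},\tau_{2})$ we
have $g_{t}=0$, $f^{i}_{t}=0$, and $f_{t}\leq0$ almost
everywhere on $\{u_{t}>0\}$;

{\rm(c)} $u^{+}_{t}\in\WO(D)$ for $dV_{t}$-almost all
$t\in(\tau_{1},\tau_{2})$, and
\begin{equation}\label{int}
\int_{0}^{T}I_{\tau_{1}<t<\tau_{2}}
\|u^{+}_{t}\|^{2}_{W^{1}_{2}(D)}\,dV_{t}<\infty
\quad\text{for all }T<\infty.
\end{equation}
Then, with probability one, $u_{t}\leq0$ for every finite
$t\in[\tau_{1},\tau_{2}]$.
\end{theorem}

The solution can also be compared with an increasing multiple
of another solution.

\begin{theorem}\label{thm2}
Let $\bar u$ solve \eqref{eq} with the same coefficients and
with free terms $\bar f,\bar f^{i},\bar g$, and let these
processes satisfy Assumption \ref{as3}. Let $\rho_{t}\geq0$ be
a continuous nondecreasing adapted process. Suppose that
{\rm(a)--(c)} hold with
$$
w:=u-\rho\bar u,\quad f-\rho\bar f,\quad
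f^{i}-\rho\bar f^{i},\quad g-\rho\bar g
$$
in place of $u,f,f^{i},g$, and that
$I_{w_{t}>0}\bar u_{t}\geq0$ for $d\rho_{t}$-almost all
$t\in(\tau_{1},\tau_{2})$. Then, with probability one,
$u_{t}\leq\rho_{t}\bar u_{t}$ for every finite
$t\in[\tau_{1},\tau_{2}]$.
\end{theorem}

\begin{remark}\label{rem1}
Condition \eqref{int} is not listed in Theorems 1.1 and 1.2 of
\cite{Kr07}. It is, however, needed there for the dominated
convergence after formula (3.3), and it is verified when the
comparison principle is applied in Lemma 5.3. Without it the
theorems are false. Indeed, take $D=(0,\infty)$, $V_{t}=t$,
$\tau_{1}=0$, $\tau_{2}=\infty$, and
$$
u_{0}=0,\qquad u_{t}(x)=xt^{-3/2}e^{-x^{2}/(4t)},\quad t>0.
$$
This function is smooth in $[0,\infty)\times D$, solves
$du_{t}=D_{1}^{2}u_{t}\,dt$, and belongs to $\WO(D)$ for every
$t$. All hypotheses other than \eqref{int} hold, but $u_{t}>0$
for $t>0$.
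\end{remark}

\begin{remark}\label{rem2}
In \cite{Kr07} the condition $I_{w_{t}>0}\bar u_{t}\geq0$ is
stated $dV_{t}$-a.e.\ but used $d\rho_{t}$-a.e. The example
$V\equiv0$, $u\equiv0$, $\bar u\equiv-1$, $\rho_{t}=t$,
$\tau_{1}=0$, $\tau_{2}=\infty$ shows that the former is not
sufficient.
\end{remark}

\section{Two auxiliary results}\label{sec2}

The first lemma replaces Hardy's inequality. The cut-off
functions are built from the function to be cut off, so the
geometry of $D$ plays no part.

\begin{lemma}\label{lem1}
Let $\mu$ be a finite measure on a measurable space and let
$v\in L_{2}(\mu;\WO(D))$. Then there are $\zeta_{n}\in\WO(D)$
such that $0\leq\zeta_{n}\uparrow1$ a.e.\ in $D$, and the
functions $v\nabla\zeta_{n}$ belong to $L_{2}(\mu\times dx)$
and tend to zero in that space.
\end{lemma}

Proof. Simple functions with values in $C^{\infty}_{0}(D)$ are
dense in $L_{2}(\mu;\WO(D))$. Hence $v=\sum_{l\geq1}v_{l}$,
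where the $v_{l}$ are such functions and their norms are
summable. Put $h_{l}(x)=\|v_{l}(\cdot,x)\|_{L_{2}(\mu)}$.
This is the Euclidean length of a vector with finitely many
components, all in $C^{\infty}_{0}(D)$. So $h_{l}$ is Lipschitz
with compact support in $D$, and
$|\nabla h_{l}(x)|\leq\|\nabla v_{l}(\cdot,x)\|_{L_{2}(\mu)}$
a.e. In particular, the norm of $h_{l}$ in $\WO(D)$ does not
exceed the norm of $v_{l}$.

Let $h_{0}\in\WO(D)$ be strictly positive, for instance a
rapidly convergent sum of bump functions. Then
$h:=\sum_{l\geq0}h_{l}$ belongs to $\WO(D)$, $h>0$, and
$\|v(\cdot,x)\|_{L_{2}(\mu)}\leq h(x)$ a.e.\ by the triangle
inequality. For $\zeta_{n}=(nh)\wedge1$ we get
$$
\int\!\!\int_{D}v^{2}|\nabla\zeta_{n}|^{2}\,dx\,d\mu
\leq\int_{\{nh\leq1\}}n^{2}h^{2}|\nabla h|^{2}\,dx
\leq\int_{\{nh\leq1\}}|\nabla h|^{2}\,dx\to0,
$$
as required. \qed

\medskip

Next we choose a measure that makes all local norms integrable.
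Fix bounded open sets $U_{n}\uparrow D$ with
$\bar U_{n}\subset U_{n+1}$, and put
$$
A_{n}(t)=\int_{U_{n}}\Big(u_{t}^{2}+|\nabla u_{t}|^{2}+F_{t}^{2}
+\sum_{i}|F^{i}_{t}|^{2}+|G_{t}|^{2}\Big)\,dx.
$$
By Assumptions \ref{as2} and \ref{as3} there are constants
$\gamma_{n}>0$ such that
$P(\gamma_{n}\int_{0}^{n}A_{n}\,dV>2^{-n})\leq2^{-n}$.
By the Borel--Cantelli lemma
\begin{equation}\label{lambda}
\lambda:=1+\sum_{n}\gamma_{n}A_{n}
\end{equation}
is almost surely locally integrable against $dV_{t}$.
Call a continuous adapted process $\Lambda_{t}\geq0$
{\em admissible\/} if $d\Lambda_{t}\geq\lambda_{t}\,dV_{t}$,
and associate with it the measure $\mu$ on
$\Omega\times[0,\infty)$ given by
$$
\int Y\,d\mu=E\int_{\tau_{1}}^{\tau_{2}}
Y_{t}e^{-\Lambda_{t}}\,dV_{t}.
$$
Since $\int_{0}^{\infty}e^{-\Lambda}\,d\Lambda\leq1$, we have
$\int\lambda\,d\mu\leq1$. Thus $\mu$ is finite and every
$A_{n}$ is $\mu$-integrable.

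The second lemma contains all the stochastic calculus needed
for Theorem \ref{thm1}. It does not use conditions (a)--(c).

\begin{lemma}\label{lem2}
Let $\Lambda$ be admissible. Let $r\in C^{2}(\bR)$ be
nonnegative and convex with $r'$ and $r''$ bounded, and let
$\zeta\in C^{\infty}_{0}(U_{n})$, $0\leq\zeta\leq1$. Then
\begin{multline}\label{loc}
E\int_{\tau_{1}}^{\tau_{2}}(\zeta,r(u_{t}))
e^{-\Lambda_{t}}\,d\Lambda_{t}
\leq Ee^{-\Lambda_{\tau_{1}}}\int_{U_{n}}r(u_{\tau_{1}})\,dx\\
+\int\Big[\big(\zeta,\,r'(u)F
+r''(u)(\tfrac12|G|^{2}-F^{i}D_{i}u)\big)
-\big(D_{i}\zeta,\,r'(u)F^{i}\big)\Big]\,d\mu,
\end{multline}
and the last integral converges absolutely.
\end{lemma}

Proof. Let the superscript $\ve$ denote convolution in $x$ with
a standard nonnegative mollifier of radius
$\ve<\operatorname{dist}(\operatorname{supp}\zeta,\partial U_{n})$.
Fix $x\in\operatorname{supp}\zeta$. Taking for $\phi$ in
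\eqref{eq} the mollifier centered at $x$, we see that
$u^{\ve}=u^{\ve}_{t}(x)$ is a real continuous semimartingale
with
$$
du^{\ve}=(F^{\ve}+D_{i}F^{i\ve})\,dV+G^{k\ve}\,dm^{k},\qquad
d\langle u^{\ve}\rangle\leq|G^{\ve}|^{2}\,dV.
$$
Here $F^{\ve}+D_{i}F^{i\ve}$ and $|G^{\ve}|$ are in
$L_{2}(\mu)$, being bounded in absolute value by a constant,
independent of $x$, times $A_{n}^{1/2}$.

Apply It\^o's formula to $e^{-\Lambda}r(u^{\ve})$ between
$\tau_{1}$ and $(T\vee\tau_{1})\wedge\tau_{2}$. The stochastic
integral has mean zero, because its expected quadratic
variation is at most
$\sup|r'|^{2}\int|G^{\ve}|^{2}\,d\mu<\infty$. We drop the
nonnegative terminal value, take expectations, and let
$T\to\infty$. This gives
\begin{multline}\label{point}
E\int_{\tau_{1}}^{\tau_{2}}r(u^{\ve}_{t})
e^{-\Lambda_{t}}\,d\Lambda_{t}
\leq Ee^{-\Lambda_{\tau_{1}}}r(u^{\ve}_{\tau_{1}})\\
+\int\big[r'(u^{\ve})(F^{\ve}+D_{i}F^{i\ve})
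+\tfrac12r''(u^{\ve})|G^{\ve}|^{2}\big]\,d\mu.
\end{multline}
Multiply by $\zeta(x)$, integrate in $x$, and integrate by
parts in the term with $D_{i}F^{i\ve}$. By Jensen's inequality
$(\zeta,r(u^{\ve}_{\tau_{1}}))\leq\int_{U_{n}}r(u_{\tau_{1}})\,dx$.
So we obtain \eqref{loc} with $u,F,F^{i},G$ mollified on the
left and in the last integral.

Now let $\ve\downarrow0$. On the left
$(\zeta,r(u^{\ve}_{t}))\to(\zeta,r(u_{t}))$ for all
$(\omega,t)$, and Fatou's lemma applies. On the right, for
$\mu$-almost all $(\omega,t)$, the mollifications of
$u,\nabla u,F,F^{i},G$ converge in
$L_{2}(\operatorname{supp}\zeta)$, while $r'(u^{\ve})$ and
$r''(u^{\ve})$ converge boundedly in measure. Hence the
expression in square brackets in \eqref{loc} converges. Its
absolute value is at most a constant, independent of $\ve$,
times $1+A_{n}$, so dominated convergence finishes the
proof. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}
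\label{sec3}

{\bf Proof of Theorem \ref{thm1}}.
Put $v=u^{+}$ and $K=K_{1}+K_{2}$. By \eqref{int} the process
\begin{equation}\label{Lambda}
\Lambda_{t}=t+\int_{0}^{t}\big(\lambda_{s}+K(s)
+I_{\tau_{1}<s<\tau_{2}}\|v_{s}\|^{2}_{W^{1}_{2}(D)}\big)\,dV_{s}
\end{equation}
is finite. It is admissible, and
$\int\|v\|^{2}_{W^{1}_{2}(D)}\,d\mu\leq1$. Thus
$v\in L_{2}(\mu;\WO(D))$, and Lemma \ref{lem1} supplies
functions $\zeta_{n}$. Also
$$
\Phi:=b^{i}D_{i}v-cv,\qquad
\Phi^{i}:=a^{ij}D_{j}v+a^{i}v,\qquad
\Gamma:=\sigma^{i}D_{i}v+\nu v
$$
belong to $L_{2}(\mu\times dx)$.

{\em Step 1\/}. Let $r(0)=r'(0)=0$, and let $r''$ be continuous
with compact support in $(0,\infty)$ and $0\leq r''\leq2$.
Then $r'$ is bounded and $0\leq r'(y)\leq2y^{+}$. By (a) the
first term on the right in \eqref{loc} is zero. The other
integrands vanish outside $\{u>0\}$, and on this set (b) gives
$F\leq\Phi$, $F^{i}=\Phi^{i}$, and $G=\Gamma$. Hence
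\begin{multline}\label{glob}
E\int_{\tau_{1}}^{\tau_{2}}(\zeta,r(v_{t}))
e^{-\Lambda_{t}}\,d\Lambda_{t}\\
\leq\int\Big[\big(\zeta,\,r'(v)\Phi
+r''(v)(\tfrac12|\Gamma|^{2}-\Phi^{i}D_{i}v)\big)
-\big(D_{i}\zeta,\,r'(v)\Phi^{i}\big)\Big]\,d\mu
\end{multline}
for all $\zeta\in C^{\infty}_{0}(D)$ with values in $[0,1]$.
On the right, $\zeta$ is paired with an element of
$L_{1}(\mu\times dx)$ and, as $r'$ is bounded, $D_{i}\zeta$ is
paired with an element of $L_{2}(\mu\times dx)$. By
approximation, with Fatou's lemma on the left, \eqref{glob}
therefore holds for $\zeta=\zeta_{n}$.

Keeping $n$ fixed, let $r''\uparrow2I_{(0,\infty)}$ along a
sequence. Since $v\nabla\zeta_{n}\in L_{2}(\mu\times dx)$, we
may use dominated convergence on the right and monotone
convergence on the left. With
$Q=2v\Phi-2\Phi^{i}D_{i}v+|\Gamma|^{2}$ we get
\begin{equation}\label{energy}
E\int_{\tau_{1}}^{\tau_{2}}(\zeta_{n},v_{t}^{2})
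e^{-\Lambda_{t}}\,d\Lambda_{t}
\leq\int\big[(\zeta_{n},Q)-2(vD_{i}\zeta_{n},\Phi^{i})\big]\,d\mu
<\infty.
\end{equation}

{\em Step 2\/}. By \eqref{par}, \eqref{div}, and the inequality
$-2v\xi^{i}D_{i}v\leq K_{1}v^{2}+K_{1}^{-1}(\xi^{i}D_{i}v)^{2}$,
\begin{equation}\label{Q}
\begin{split}
Q&=-(2a^{ij}-\alpha^{ij})D_{i}vD_{j}v
-2(\xi^{i}+\eta^{i})vD_{i}v+(|\nu|^{2}-2c)v^{2}\\
&\leq Kv^{2}-D_{i}(\eta^{i}v^{2}).
\end{split}
\end{equation}
For $\mu$-almost all $(\omega,t)$ we have $v\in\WO(D)$ and
$v\nabla\zeta_{n}\in L_{2}(D)$, so that
$\zeta_{n}\eta^{i}v\in W^{1}_{2}(D)$. It follows that
$\int_{D}D_{i}(\zeta_{n}\eta^{i}v\cdot v)\,dx=0$, and
\eqref{Q} yields
$$
(\zeta_{n},Q)\leq K(\zeta_{n},v^{2})+(vD_{i}\zeta_{n},\eta^{i}v).
$$
Insert this in \eqref{energy}. Since
$d\Lambda_{t}\geq dt+K(t)\,dV_{t}$, the term
$\int K(\zeta_{n},v^{2})\,d\mu$ is also a part of the
left-hand side. It is therefore finite and can be cancelled,
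which leaves
$$
E\int_{\tau_{1}}^{\tau_{2}}(\zeta_{n},v_{t}^{2})
e^{-\Lambda_{t}}\,dt
\leq\int(vD_{i}\zeta_{n},\,\eta^{i}v-2\Phi^{i})\,d\mu.
$$

{\em Step 3\/}. The $\eta^{i}$ are bounded, so by
Lemma \ref{lem1} the last integral tends to zero as
$n\to\infty$. As $\zeta_{n}\uparrow1$, almost surely
$u_{t}\leq0$ for Lebesgue almost all $t\in(\tau_{1},\tau_{2})$.
Let $\phi$ run through the mollifiers supported in $D$ that
have rational centers and radii. Almost surely all the
processes $(\phi,u_{t})$ are continuous, and hence they are
nonpositive at every finite $t\in[\tau_{1},\tau_{2}]$
(if $\tau_{1}=\tau_{2}$, use (a)). Thus $u_{t}\leq0$ at every
such $t$. \qed

\medskip

{\bf Proof of Theorem \ref{thm2}}.
We first check that almost surely
\begin{equation}\label{B}
B_{n}(t):=\int_{0}^{t}\|\bar u_{s}\|_{L_{1}(U_{n})}\,d\rho_{s}
<\infty\quad\text{for all }n\text{ and }t.
\end{equation}
Let $\bar\lambda$ be the process \eqref{lambda} constructed for
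$\bar u$. Apply Lemma \ref{lem2} to $\bar u$ on the time
interval $(0,\infty)$, with $r(y)=(1+y^{2})^{1/2}$, with
$\zeta\in C^{\infty}_{0}(U_{n+1})$ equal to one on $U_{n}$,
and with the admissible process
$$
\bar\Lambda_{t}=\int_{U_{n+1}}r(\bar u_{0})\,dx+\rho_{t}
+\int_{0}^{t}\bar\lambda_{s}\,dV_{s}.
$$
The right-hand side of \eqref{loc} is finite, because
$ye^{-y}\leq1$. Since $d\bar\Lambda\geq d\rho$ and
$r(y)\geq|y|$, we get \eqref{B}.

By the product rule for $\rho_{t}(\phi,\bar u_{t})$, the process
$w$ satisfies \eqref{eq} with free terms $f-\rho\bar f$,
$f^{i}-\rho\bar f^{i}$, $g-\rho\bar g$ and with the extra term
$-\int_{0}^{t}(\phi,\bar u_{s})\,d\rho_{s}$ on the right.
Define $\Lambda$ by \eqref{Lambda} for $w$, and add to it
$\sum_{n}\beta_{n}B_{n}$, where the constants $\beta_{n}>0$ are
chosen like the $\gamma_{n}$ to make the series converge.
Then, for every $n$,
\begin{equation}\label{dom}
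E\int_{0}^{\infty}\|\bar u_{t}\|_{L_{1}(U_{n})}
e^{-\Lambda_{t}}\,d\rho_{t}\leq\beta_{n}^{-1}.
\end{equation}

Repeat the proof of Lemma \ref{lem2} for $w$, with $r$ as in
Step 1. After \eqref{point} is integrated against $\zeta$, its
right-hand side has one new term,
$$
-E\int_{\tau_{1}}^{\tau_{2}}
\big(\zeta,\,r'(w^{\ve}_{t})\bar u^{\ve}_{t}\big)
e^{-\Lambda_{t}}\,d\rho_{t}.
$$
The pairing here is bounded in absolute value by
$\sup|r'|\,\|\bar u_{t}\|_{L_{1}(U_{n})}$. As $\ve\downarrow0$
it tends to $(\zeta,r'(w_{t})\bar u_{t})$, which is nonnegative
$d\rho_{t}$-a.e.\ on $(\tau_{1},\tau_{2})$ by assumption.
By \eqref{dom} and dominated convergence the new term has a
nonpositive limit, so \eqref{loc} holds for $w$.
Steps 1--3 use the equation only through \eqref{loc} and the
continuity of $(\phi,u_{t})$, and they are not affected by the
increase of $d\Lambda$. Hence they apply to $w$ and give the
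assertion. \qed

\end{document}
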